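\documentclass[a4paper,egregdoesnotlikesansseriftitles]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\family}[1]{(\,#1\,)}
\newcommand{\N}{\mathbb{N}}
\newcommand{\join}{\lor}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title{Short proofs of the infinite splinter lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the thin splinter lemma of Elbracht, Kneip and Teegen, under weaker assumptions, by one minimisation and one uncrossing step. We also give short self-contained proofs of their profinite splinter lemma and of two tree-of-tangles theorems for arbitrary infinite graphs.
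\end{abstract}

\section{Introduction}

A tangle locates a highly connected region of a graph by directing every separation of small order towards it. Robertson and Seymour~\cite{GMX} showed that the tangles of a finite graph can be told apart by a nested set of separations, and hence by a single tree-decomposition. This tree-of-tangles theorem has since been extended to profiles in abstract separation systems~\cite{Profiles} and to infinite graphs~\cite{Carmesin,CHM}.

Elbracht, Kneip and Teegen reduced such theorems to a selection problem. One is given sets~$\cA_i$, each typically consisting of the separations that efficiently distinguish one pair of tangles, and seeks a nested set meeting all of them. Their splinter lemma~\cite{Finite} solves this problem for finite families, and in~\cite{EKT} they give two solutions for infinite families. The main one, which applies to arbitrary infinite graphs, is the following. (Definitions are given in Sections~\ref{sec:terms} and~\ref{sec:thin}.)

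\begin{THM}[Thin splinter lemma, {\cite[Theorem~1.2]{EKT}}]\label{thm:thin}
Let $\sim$ be a reflexive symmetric relation on $\cA=\bigcup_{i\in I}\cA_i$ for which $\family{\cA_i\mid i\in I}$ thinly splinters. Then some nested set $N\sub\cA$ meets every~$\cA_i$, and $N$ can be chosen canonically.
\end{THM}

The proof in~\cite{EKT}, like Dunwoody's earlier argument for edge cuts~\cite[Theorem~2.10]{Dunwoody}, builds $N$ order by order and keeps it nested throughout. Each stage needs two extremal arguments, each with its own uncrossing. The first shows that $\cA_i$ still has elements nested with all earlier choices. The second shows that those of least crossing number among them are nested with each other.

Our proof, in Section~\ref{sec:thin}, removes the constraint that makes the first argument necessary. Each $\cA_i$ contributes its cheapest elements, and crossing an earlier choice is charged for instead of being forbidden. The resulting set trivially meets every $\cA_i$ and is canonical. To see that it is nested, we look at a crossing pair of least \emph{total} order. Each member of this pair is nested with all the earlier choices for which the other can be charged, so a single uncrossing makes one of them cheaper. The original proof is already short, so what is saved here is an argument rather than pages. In addition, the two uncrossing assumptions of the theorem can be replaced by one strictly weaker assumption.

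The use of crossing numbers goes back to Dunwoody and Kr\"on~\cite{DK}. The pattern of taking all minimisers and then exhibiting a cheaper corner is also that of Carmesin and Kurkofka~\cite{Entanglements}, whose construction needs no recursion. Their results concern finite systems, and separations of bounded order in locally finite graphs. For Theorem~\ref{thm:thin}, a rule that looks only at crossing numbers cannot work (Example~\ref{ex:recursion}), and our costs are defined recursively.

The other infinite splinter lemma is topological:

\begin{THM}[Profinite splinter lemma, {\cite[Section~3]{EKT}}]\label{thm:profinite}
Every splintering family of non-empty closed subsets of a profinite universe has a closed nested set meeting all its members.
\end{THM}

The original proof projects the family to each finite universe and takes an inverse limit of nested sets. In Section~\ref{sec:profinite} we observe that nestedness is a closed relation, after which Tychonoff's theorem applies directly.

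In Section~\ref{sec:applications} we deduce the principal application of Theorem~\ref{thm:thin}. We follow the strategy of~\cite{EKT}, with three lemmas about separators and two short corner arguments in place of about a dozen lemmas.

\begin{THM}[{\cite[Theorem~1.3]{EKT}}]\label{thm:separators}
For every graph $G$ and every set $\cP$ of robust regular profiles in~$G$, some canonical nested set of separators efficiently distinguishes every two distinguishable profiles in~$\cP$.
\end{THM}

Giving up canonicity, one can pass from separators to separations:

\begin{THM}[Carmesin {\cite[Theorem~5.12]{Carmesin}}]\label{thm:carmesin}
Every graph has a nested set of separations that efficiently distinguishes every two of its distinguishable robust principal profiles.
\end{THM}

This is derived in~\cite{EKT} from a theorem of Elm and Kurkofka~\cite{EK}, and alternatively by a transfinite recursion. In Section~\ref{sub:separations} we use an explicit rule instead. Apart from Tychonoff's theorem and the well-ordering theorem, everything we use is proved below.

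\section{Terminology and basic facts}\label{sec:terms}

Our definitions are those of~\cite{EKT}. Fix a reflexive symmetric relation $\sim$ on some set. Two elements $a,b$ are \emph{nested} if $a\sim b$, and they \emph{cross} otherwise. A subset is \emph{nested} if no two of its elements cross. An element $c$ is a \emph{corner} of $a$ and $b$ if everything that crosses $c$ crosses $a$ or~$b$.

A \emph{universe} is a lattice with an order-reversing involution $s\mapsto s^*$. Its elements are \emph{separations}, and $s,s^*$ are the \emph{orientations} of~$s$. Two separations are nested if they have comparable orientations. The \emph{corner separations} of $r$ and $s$ are the orientations of $r\join s$, $r\join s^*$, $r^*\join s$ and $r^*\join s^*$. They are clearly nested with $r$ and~$s$.

\begin{LEM}[Fish lemma, {\cite[Lemma~2.1]{Profiles}}]\label{lem:fish}
If two separations cross, their corner separations are corners of them.
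\end{LEM}

\begin{proof}
Let $t$ be nested with the crossing separations $r$ and~$s$. After reorienting we have $t\le r$, and $t\le s$ or $t^*\le s$. The latter would give $s^*\le t\le r$, so $t\le s$. Hence $t$ lies below each of $r\join s$, $r\join s^*$, $r^*\join s$ and $r\land s=(r^*\join s^*)^*$.
\end{proof}

Let $G=(V,E)$ be a graph, finite or infinite. A \emph{separation of $G$} is a pair $s=(A,B)$ with $A\cup B=V$ and no edge between $A\sm B$ and $B\sm A$. Its \emph{separator} is $A\cap B$, and its \emph{order} is $\abs{s}=\abs{A\cap B}$. We consider only separations of finite order. They form a universe in which $(A,B)^*=(B,A)$, and $(A,B)\le(C,D)$ means $A\sub C$ and $B\supseteq D$. Thus $(A,B)\join(C,D)=(A\cup C,B\cap D)$, and counting vertices gives
\begin{equation}\label{eq:modular}
 \abs{r\join s}+\abs{r^*\join s^*}=\abs{r}+\abs{s}.
\end{equation}
We write $\partial K$ for the neighbourhood of a vertex set~$K$. A component $K$ of $G-X$ is \emph{tight} if $\partial K=X$.

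\begin{LEM}[Halin \cite{Halin}]\label{lem:halin}
For $u,v\in V$ and $k\in\N_0$, only finitely many minimal $u$--$v$ separators have size at most~$k$.
\end{LEM}

\begin{proof}
Use induction on $k$. If there is no $u$--$v$ path, only $\emptyset$ is a minimal separator. Otherwise fix such a path. Each minimal separator $X$ contains one of its finitely many inner vertices~$w$, and $X\sm\{w\}$ is a minimal $u$--$v$ separator in $G-w$.
\end{proof}

A \emph{profile} in $G$ is a set $P$ consisting, for some $k\le\aleph_0$, of exactly one orientation of each separation of order less than~$k$; we say that $P$ \emph{orients} these separations. For $r,s\in P$ it is required that $(r\join s)^*\notin P$, and that $r^*\not\le s$ unless $r\in\{s,s^*\}$. A profile $P$ is
\begin{itemize}[nosep]
\item \emph{regular} if it has no element of the form $(V,X)$;
\item \emph{robust} if it contains one of $r\join s$ and $r\join s^*$ whenever $r\in P$ and both these separations have order less than~$\abs{r}$;
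\item \emph{principal} if for each set $X$ of fewer than $k$ vertices it contains $(V\sm K,K\cup X)$ for some component $K$ of $G-X$.
\end{itemize}
Principal profiles are regular, since $(K\cup X,V\sm K)\le(V,X)$. The definitions give two rules for a regular profile $P$ and a separation $t$ that it orients:
\begin{enumerate}[label=(P\arabic*),nosep]
\item\label{P1} if $t\le s$ for some $s\in P$, then $t\in P$;
\item\label{P2} if $t=r\join s$ for some $r,s\in P$, then $t\in P$.
\end{enumerate}

A separation \emph{distinguishes} profiles $P$ and $P'$ if one of its orientations lies in $P$ and the other in~$P'$. If there is such a separation, $P$ and $P'$ are \emph{distinguishable}, and $\abs{P,P'}$ denotes the least order of one. Those of order $\abs{P,P'}$, and also their separators, distinguish $P$ and $P'$ \emph{efficiently}. Note that both profiles orient all separations of order at most $\abs{P,P'}$, and agree on those of smaller order.

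\begin{LEM}\label{lem:join}
Let $P,P'$ be regular profiles with $r,s\in P$ and $s^*\in P'$. Then $\abs{r\join s}\ge\abs{P,P'}$, and if equality holds then $r\join s$ distinguishes $P$ and $P'$ efficiently.
\end{LEM}

\begin{proof}
If $\abs{r\join s}\le\abs{P,P'}$, then $r\join s\in P$ by~\ref{P2}, and $(r\join s)^*\in P'$ by~\ref{P1}.
\end{proof}

\section{The profinite splinter lemma}\label{sec:profinite}

A universe $U$ is \emph{profinite} if it is an inverse limit of finite universes~$U_p$. It is then a closed, hence compact, subspace of the product of the discrete spaces~$U_p$, and its order and involution are given coordinatewise.

A family $\family{\cA_i\mid i\in I}$ of subsets of a universe \emph{splinters} if for all $a\in\cA_i$ and $b\in\cA_j$ we have $a\in\cA_j$, or $b\in\cA_i$, or $\cA_i\cup\cA_j$ contains a corner separation of $a$ and~$b$. Whether or not membership is read up to orientation, Lemma~\ref{lem:fish} then gives:
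\begin{enumerate}[label=(S)]
\item\label{S} If $a\in\cA_i$ and $b\in\cA_j$ cross, then they have a corner in $\cA_i$ that is nested with~$b$, or a corner in $\cA_j$ that is nested with~$a$.
\end{enumerate}
For completeness we include the finite splinter lemma, with the argument of~\cite{Finite}.

\begin{LEM}\label{lem:finite}
If finitely many non-empty sets $\cA_1,\dots,\cA_n$ satisfy~\ref{S}, then some finite nested subset of their union meets them all.
\end{LEM}

\begin{proof}
By induction, let $M$ be such a set for $\cA_1,\dots,\cA_{n-1}$. Choose $a\in\cA_n$ crossing as few elements of $M$ as possible. Every $\cA_j$ with $j<n$ has an element nested with~$a$. Indeed, if $b\in M\cap\cA_j$ crosses~$a$, then a corner of $a$ and $b$ that is nested with $b$ crosses fewer elements of $M$ than $a$ does, and so is not in~$\cA_n$; now use~\ref{S}.

The non-empty sets $\{b\in\cA_j\mid b\sim a\}$ for $j<n$ satisfy~\ref{S}, since a corner of two elements nested with $a$ is nested with~$a$. Apply induction to them and add~$a$.
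\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profinite}]
The relation $\le$ is closed in $U\times U$ and the involution is continuous, so nestedness is a closed relation. For $i,j\in I$, the points $\family{a_h\mid h\in I}$ with $a_i\sim a_j$ therefore form a closed subset of the compact space $\prod_{h\in I}\cA_h$. Any finitely many of these subsets have a common point by Lemma~\ref{lem:finite}, so all of them do. The coordinates of this point form a nested set meeting every~$\cA_i$. Its closure is nested too, again because nestedness is closed.
\end{proof}

\section{The thin splinter lemma}\label{sec:thin}

Let $\family{\cA_i\mid i\in I}$ be a family of non-empty sets, let $\sim$ be a reflexive symmetric relation on their union~$\cA$, and let each index $i$ have an \emph{order} $\abs{i}\in\N_0$. The \emph{$k$-crossing number} $x_k(a)$ counts the elements of $\bigcup_{\abs{i}=k}\cA_i$ that cross~$a$. The family \emph{thinly splinters} if the following hold for all $a\in\cA_i$ and $b\in\cA_j$.
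\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The number $x_k(a)$ is finite for each $k\le\abs{i}$.
\item\label{T2} If $a,b$ cross and $\abs{i}<\abs{j}$, then they have a corner $c\in\cA_j$ with $c\sim a$.
\item\label{T3} If $a,b$ cross and $\abs{i}=\abs{j}=k$, then they have a corner $c\in\cA_i$ with $x_k(c)<x_k(a)$, or a corner $c\in\cA_j$ with $x_k(c)<x_k(b)$.
\end{enumerate}
An \emph{isomorphism} between two such families is a bijection $\varphi\colon\cA\to\cA'$ that preserves nestedness and crossing, together with a bijection $i\mapsto i'$ of the index sets such that $\varphi(\cA_i)=\cA'_{i'}$ and $\abs{i}=\abs{i'}$. A construction is \emph{canonical} if it commutes with isomorphisms.

We use \ref{T2} and \ref{T3} only through the following immediate consequence.
\begin{enumerate}[label=(U)]
\item\label{U} If $a\in\cA_i$ and $b\in\cA_j$ cross then, possibly after exchanging $(a,i)$ with $(b,j)$, they have a corner $c\in\cA_j$ such that either $x_{\abs{j}}(c)<x_{\abs{j}}(b)$, or $\abs{i}<\abs{j}$ and $c\sim a$.
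\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
For $k=0,1,\dots$ put $N_{<k}=\bigcup_{\abs{h}<k}N_h$, and for each $i$ of order $k$ let $N_i$ consist of those $a\in\cA_i$ whose \emph{cost}
\[
 \bigl(\,\text{number of elements of $N_{<k}$ crossing $a$},\ \ x_k(a)\,\bigr)
\]
is lexicographically least. By~\ref{T1} the costs lie in $\N_0^2$, so $N:=\bigcup_{i\in I}N_i$ meets every~$\cA_i$. No choices were made, so $N$ is canonical.

Suppose that $a\in N_i$ and $b\in N_j$ cross, with $\abs{i}+\abs{j}$ minimum. Take $c\in\cA_j$ from~\ref{U}, and let $k=\abs{j}$. By minimality, $a$ crosses no element of~$N_{<k}$. Since $c$ is a corner, every element of $N_{<k}$ that crosses $c$ therefore crosses~$b$. Moreover, either $x_k(c)<x_k(b)$, or $a$ is an element of $N_{<k}$ that crosses $b$ but not~$c$. Thus $c$ is cheaper than~$b$, contrary to $b\in N_j$.
\end{proof}

So the theorem holds for all families with \ref{T1} and~\ref{U}. This is strictly more general, since \ref{U} allows a crossing between different orders to be resolved in the set of lower order. For instance, let $\{a,a',u\}$ have order~$0$ and $\{b\}$ order~$1$, the crossing pairs being $aa'$ and~$ab$. Then \ref{T2} fails, but \ref{U} holds with $c=u$.

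The first term of the cost cannot be replaced by crossing numbers of lower order:

\begin{EX}\label{ex:recursion}
Let $\{a\}$ and $\{a',u\}$ have order~$0$, let $\{b,b'\}$ have order~$1$, and let the crossing pairs be $ab$, $a'b'$ and~$aa'$. These pairs have the corners $b'$, $b$ and $u$, respectively, which show that the family thinly splinters. We have $x_k(b)=x_k(b')$ for all~$k$. Yet every nested set meeting all three sets contains $b'$ and omits~$b$.
\end{EX}

\section{Applications of the thin splinter lemma}\label{sec:applications}

\subsection{Nested sets of separators}

Let $\cP$ be a set of robust regular profiles in~$G$. Our indices are the distinguishable pairs $\{P,P'\}\sub\cP$, with order $\abs{P,P'}$. Let $\cA_{P,P'}$ be the set of separators that distinguish $P$ and $P'$ efficiently, and let $\cA$ be the union of these sets. A vertex set $Y$ \emph{separates} a vertex set $X$ if $X$ meets at least two components of $G-Y$. For $X,Y\in\cA$ we call $X$ \emph{nested} with $Y$ if $Y$ does not separate~$X$. This set-up is due to~\cite{EKT}, and our three lemmas condense observations made in Section~6 of that paper.

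\begin{LEM}\label{lem:tight}
If $(A,B)$, with separator $X$, efficiently distinguishes two regular profiles, then $A\sm B$ and $B\sm A$ each contain a tight component of $G-X$.
\end{LEM}

\begin{proof}
Let the profiles be $P\ni(A,B)$ and $P'\ni(B,A)$. For $x\in X$ let $U_x$ be the union of the components of $G-X$ in $B\sm A$ that contain no neighbour of~$x$. The separation $t_x=(U_x\cup(X\sm\{x\}),V\sm U_x)\le(B,A)$ lies in $P'$ by~\ref{P1}. Its order is less than $\abs{X}$, so it also lies in~$P$. By regularity $(X,V)\in P$. Join the $t_x$ to $(X,V)$ one at a time. The separator remains~$X$, so by~\ref{P2} the result lies in~$P$. If $B\sm A$ contained no tight component, this result would be $(B,A)\notin P$. The claim for $A\sm B$ is symmetric.
\end{proof}

\begin{LEM}\label{lem:cross}
For $X,Y\in\cA$ the following are equivalent: \textup{(a)} $Y$ separates $X$; \textup{(b)} $Y$ meets every tight component of $G-X$; \textup{(c)} $X$ separates $Y$.
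\end{LEM}

\begin{proof}
If $Y$ misses a tight component~$K$, then $K\cup(X\sm Y)$ is connected in $G-Y$. So (a) implies~(b). There are two tight components by Lemma~\ref{lem:tight}, so (b) implies~(c). Thus (a) implies~(c), and the converse follows by symmetry.
\end{proof}

In particular, nestedness is a reflexive symmetric relation on~$\cA$.

\begin{LEM}\label{lem:corner}
Let $r=(A,B)$ and $s=(C,D)$ have crossing separators $X,Y\in\cA$, and suppose that $r\join s$ efficiently distinguishes two profiles in~$\cP$. Then the separator $Z$ of $r\join s$ is a corner of $X$ and~$Y$. It is nested with every $W\in\cA$ contained in $A\cup C$, and in particular with $X$ and~$Y$.
\end{LEM}

\begin{proof}
Let $W\in\cA$ be nested with $X$ and~$Y$. By Lemma~\ref{lem:cross}, $W$ misses some tight component $K$ of $G-X$, while $Y$ meets~$K$. The component of $G-W$ containing $K\cup(X\sm W)$ thus meets~$Y$, and so contains $Y\sm W$. Hence $W$ does not separate $Z\sub X\cup Y$.

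By Lemma~\ref{lem:tight}, some tight component of $G-Z$ avoids $A\cup C$. The second claim now follows from Lemma~\ref{lem:cross}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separators}]
An isomorphism of graphs induces an isomorphism of the corresponding families $\family{\cA_{P,P'}}$. By Theorem~\ref{thm:thin} it is therefore enough to check that this family thinly splinters.

\emph{Property~\ref{T1}.} If $Y\in\cA$ crosses $X\in\cA$, then $X$ meets two tight components of $G-Y$. So $Y$ is a minimal $u$--$v$ separator for some $u,v\in X$. By Lemma~\ref{lem:halin} there are only finitely many such $Y$ of each size.

For the other two properties, let $X\in\cA_{P,P'}$ and $Y\in\cA_{Q,Q'}$ cross, and let $r$ and $s$ be separations with separators $X$ and $Y$ that distinguish the respective pairs. We may reorient $r$ and~$s$, and swap the two profiles within a pair.

\emph{Property~\ref{T2}.} Let $\abs{X}<\abs{Y}$. Then $Q$ and $Q'$ agree on~$r$, say $r\in Q\cap Q'$, and we may assume that $r^*\in P$. By Lemma~\ref{lem:join}, both $r\join s$ and $r\join s^*$ have order at least~$\abs{Y}$. If one of them has order exactly~$\abs{Y}$, its separator is the required corner by Lemmas~\ref{lem:join} and~\ref{lem:corner}. If not, then $r^*\join s^*$ and $r^*\join s$ have order less than $\abs{X}$ by~\eqref{eq:modular}. One of these lies in $P$ by robustness, and its inverse lies in $P'$ by~\ref{P1}. This contradicts $\abs{X}=\abs{P,P'}$.

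\emph{Property~\ref{T3}.} Let $\abs{X}=\abs{Y}=k$, and assume by symmetry that $x_k(X)\le x_k(Y)$. All four profiles orient $r$ and~$s$. As in the classical uncrossing of minimum cuts~\cite{GH}, there are two cases.
\begin{itemize}[nosep]
\item If $r$ distinguishes $Q$ and~$Q'$, arrange that $r,s\in Q$ and $r^*,s^*\in Q'$.
\item Otherwise orient $r$ so that $r\in Q\cap Q'$. Then arrange, in this order, that $r^*\in P$, that $s^*\in P$, and that $s\in Q$.
\end{itemize}
In both cases $r\join s$ and $r^*\join s^*$ have order at least $k$ by Lemma~\ref{lem:join}, and hence exactly $k$ by~\eqref{eq:modular}. By the same lemma, their separators satisfy $Z\in\cA_{Q,Q'}$ and $Z'\in\cA_{P,P'}\cup\cA_{Q,Q'}$, respectively.

By Lemma~\ref{lem:corner}, $Z$ and $Z'$ are corners of $X$ and~$Y$. A separator $W\in\cA$ nested with $X$ or with $Y$ is contained in one side of $r$ or of~$s$, and so is nested with $Z$ or~$Z'$. Thus each $W$ crosses at most as many of $Z,Z'$ as of $X,Y$, and $W=X$ crosses strictly fewer. Summing over all $W\in\cA$ of size $k$ gives
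\[
 x_k(Z)+x_k(Z')<x_k(X)+x_k(Y).
\]
So either $x_k(Z)<x_k(Y)$ or $x_k(Z')<x_k(X)\le x_k(Y)$, and each of these gives~\ref{T3}.
\end{proof}

\subsection{Nested sets of separations}\label{sub:separations}

Elm and Kurkofka~\cite{EK} showed that nested separators give rise to nested separations once a suitable tight component of each separator is discarded. For our purpose a well-ordering of the vertices determines which one to discard.

\begin{proof}[Proof of Theorem~\ref{thm:carmesin}]
Let $\cN$ be given by Theorem~\ref{thm:separators} for the set of all robust principal profiles, and well-order~$V$. For each $X\in\cN$, discard the tight component of $G-X$ whose least vertex is smallest. Let $N$ consist of the separations $s_K=(K\cup\partial K,V\sm K)$ for all the remaining tight components $K$ of all these graphs $G-X$.

Let $P,P'$ be distinguishable robust principal profiles. Some $X\in\cN$ is the separator of a separation $(A,B)\in P$ that distinguishes them efficiently. Choose a component $K$ of $G-X$ with $(V\sm K,K\cup X)\in P$. By~\ref{P1} we cannot have $K\sub A\sm B$. So $K\sub B\sm A$, and $(K\cup X,V\sm K)\le(B,A)$ lies in~$P'$. This separation distinguishes $P$ and $P'$ efficiently, so $K$ is tight by Lemma~\ref{lem:tight}, and the separation is~$s_K$. By symmetry there is a second such component in $A\sm B$. At most one of the two was discarded.

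To see that $N$ is nested, let $s_K,s_L\in N$ have separators $X$ and~$Y$. If $Y$ misses~$K$, then either $K\sub L$ or $K$ avoids $L\cup Y$, and accordingly $s_K\le s_L$ or $s_K\le s_L^*$. The case that $X$ misses $L$ is symmetric. So suppose that $Y$ meets $K$ and $X$ meets~$L$, and let $K_0$ and $L_0$ be the components discarded for $X$ and~$Y$. As $X$ does not separate~$Y$, the connected set $K_0$ avoids~$Y$. Being tight, it has a neighbour in $X\cap L$, so $K_0\sub L$. Likewise $L_0\sub K$. This gives the contradiction
\[
 \min K_0<\min K\le\min L_0<\min L\le\min K_0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Carmesin}
J.~Carmesin, \emph{All graphs have tree-decompositions displaying their topological ends}, Combinatorica \textbf{39} (2019), 545--596.

\bibitem{CHM}
J.~Carmesin, M.~Hamann and B.~Miraftab, \emph{Canonical trees of tree-decompositions}, arXiv:2002.12030.

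\bibitem{Entanglements}
J.~Carmesin and J.~Kurkofka, \emph{Entanglements}, J.~Combin.\ Theory Ser.~B \textbf{164} (2024), 17--28.

\bibitem{Profiles}
R.~Diestel, F.~Hundertmark and S.~Lemanczyk, \emph{Profiles of separations: in graphs, matroids, and beyond}, Combinatorica \textbf{39} (2019), 37--75.

\bibitem{Dunwoody}
M.~J.~Dunwoody, \emph{Structure trees, networks and almost invariant sets}, arXiv:1601.06965.

\bibitem{DK}
M.~J.~Dunwoody and B.~Kr\"on, \emph{Vertex cuts}, J.~Graph Theory \textbf{80} (2015), 136--171.

\bibitem{Finite}
C.~Elbracht, J.~Kneip and M.~Teegen, \emph{Trees of tangles in abstract separation systems}, arXiv:1909.09030.

\bibitem{EKT}
C.~Elbracht, J.~Kneip and M.~Teegen, \emph{Trees of tangles in infinite separation systems}, arXiv:2005.12122.

\bibitem{EK}
A.-K.~Elm and J.~Kurkofka, \emph{A tree-of-tangles theorem for infinite tangles}, Abh.\ Math.\ Semin.\ Univ.\ Hambg.\ \textbf{92} (2022), 139--178.

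\bibitem{GH}
R.~E.~Gomory and T.~C.~Hu, \emph{Multi-terminal network flows}, J.~Soc.\ Indust.\ Appl.\ Math.\ \textbf{9} (1961), 551--570.

\bibitem{Halin}
R.~Halin, \emph{Lattices of cuts in graphs}, Abh.\ Math.\ Sem.\ Univ.\ Hamburg \textbf{61} (1991), 217--230.

\bibitem{GMX}
N.~Robertson and P.~D.~Seymour, \emph{Graph minors.~X. Obstructions to tree-decomposition}, J.~Combin.\ Theory Ser.~B \textbf{52} (1991), 153--190.

\end{thebibliography}

\end{document}
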